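\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Half-form quantization with constant Bergman coefficients]
{Half-form quantization with constant Bergman coefficients on nonhomogeneous families of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the question whether a compact K\"ahler manifold is locally homogeneous if all coefficients in the expansion of its Bergman density are constant. For quantization with half-forms we answer it in the negative in every dimension $n\ge3$. We construct projective manifolds with nonconstant scalar curvature whose density at level $m$ equals $m^n$ up to an exponentially small term, as for a flat torus. On their universal coverings the equality is exact. The manifolds are families of abelian varieties over a curve, and the density is computed by a coherent transform that removes the period map. On the same manifolds we find a volume form for which the coefficients are constant and the Szeg\H{o} kernel has no logarithmic term. The question for the Liouville measure without half-forms remains open.
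\end{abstract}

\maketitle

\section{Introduction}

The \emph{Bergman density} of a quantized K\"ahler manifold is the restriction of its reproducing kernel to the diagonal. Let $(X,\omega)$ have complex dimension $n$, let $L$ be a Hermitian holomorphic line bundle with Chern form $\omega$, and let $E$ be an auxiliary Hermitian holomorphic line bundle. The density at level $m$ is
\[
T_m(x)=\sum_j|s_j(x)|^2,
\]
where $\{s_j\}$ is a basis of holomorphic sections of $L^m\otimes E$, orthonormal for the Liouville measure $\omega^n/n!$. We speak of \emph{uncorrected quantization} if $E$ is trivial with the trivial metric. We speak of \emph{half-form quantization} if $E^2$ is the canonical bundle $K_X$ with the metric induced by $\omega$; for its semiclassical theory see \cite{Ch}.

On a compact manifold there is an expansion \cite{Ca,Ze,MM1}
\begin{equation}\label{1.1}
T_m\sim m^n+a_1m^{n-1}+a_2m^{n-2}+\cdots .
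\end{equation}
In both quantizations the \emph{Bergman coefficients} $a_j$ are local curvature invariants. They are therefore constant if the metric is locally homogeneous.

Constancy of the density is a basic hypothesis in the works of Berezin \cite{Be} and of Cahen, Gutt and Rawnsley \cite{CGR}. The latter call an uncorrected quantization \emph{regular} if every $T_m$ is constant. Whether a compact manifold with a regular quantization must be homogeneous is a well-known problem; see \cite{ALZ,CL}. Without compactness the answer is negative, since Cannas Aghedu and Loi \cite{CL} proved that the Simanca metric is regular. The asymptotic form of the problem makes sense in either quantization:
\begin{quote}
\emph{If $X$ is compact and all the coefficients $a_j$ are constant, is the metric locally homogeneous?}
\end{quote}
The hypothesis is an infinite system of differential equations for a single potential, and all its compact solutions known to us are locally homogeneous. The question is connected with the vanishing of logarithmic terms in the Szeg\H{o} and Bergman kernels of the disc bundle in $L^*$, studied in \cite{LT,EXX}.

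Here we answer this question for half-form quantization. For each $n\ge3$ we give projective manifolds with nonconstant scalar curvature on which
\[
T_m=m^n\big(1+O(e^{-\varepsilon m})\big),\qquad\varepsilon>0.
\]
Thus all $a_j$ vanish (Theorem \ref{T5}). Among complete noncompact manifolds the exact identity $T_m\equiv m^n$ has solutions depending on an arbitrary holomorphic map of the disc into the half-plane, already for $n=2$. We do not settle the question for uncorrected quantization, either in its asymptotic or in its exact form. Remark \ref{R5} shows where the construction stops.

The ingredients are classical. The metrics are semi-flat in the sense going back to \cite{GSVY}, and the integral transform in each fibre is that of Bargmann \cite{Ba}. The Fock spaces of different linear complex structures form a projectively flat bundle \cite{ADW}, which becomes flat after the half-form correction \cite{KW}. This fact is the reason for our result. The homogeneous metrics on the Siegel--Jacobi space, which correspond to the identity period map, were studied in the uncorrected setting in \cite{Ber}. What we add is the computation of the Bergman density of the \emph{total space} for an arbitrary period map, and its use on compact quotients whose period map is ramified.

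\section{Variable complex structures and K\"ahler metrics}

On a domain in $\C^n$ with a strictly plurisubharmonic potential $\Phi$ we use the notation
\[
g=(\partial_j\bar\partial_l\Phi),\qquad
\omega=\frac{i}{2\pi}\partial\bar\partial\Phi,\qquad
\Delta=g^{j\bar l}\partial_j\bar\partial_l,\qquad
\sigma=-\Delta\log\det g.
\]
We call $\sigma$ the scalar curvature. The Liouville measure is $\det g\,dV$, where $dV$ is the Lebesgue measure divided by $\pi^n$.

Let $B\subset\C^d$ be a domain with potential $\varphi$. Objects belonging to it carry the subscript $B$. A \emph{period map} is a holomorphic function $\tau$ on $B$ with values in symmetric $k\times k$ matrices such that $Y=\Im\tau$ is positive definite. On $M=B\times\C^k$, with points $x=(b,u)$ and $u=s+iy$, we put
\begin{equation}\label{2.1}
\Phi=\varphi+\Psi,\qquad \Psi(b,u)=2\,y^TY(b)^{-1}y,\qquad n=d+k.
\end{equation}

The second differential of $y^TY^{-1}y$ on a real increment $(\dot y,\dot Y)$ equals
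\[
2(\dot y-\dot YY^{-1}y)^T\,Y^{-1}(\dot y-\dot YY^{-1}y).
\]
The functions $y$ and $Y$ are pluriharmonic on $M$, with $\partial y=du/2i$ and $\partial Y=d\tau/2i$. Hence the Levi form of $\Phi$ is
\begin{equation}\label{2.2}
g=g_B+\zeta^TY^{-1}\bar\zeta,\qquad \zeta=du-d\tau\,Y^{-1}y.
\end{equation}
It is positive definite. The passage from $(db,du)$ to $(db,\zeta)$ has determinant one, and $g$ is block diagonal in the second coframe. It follows that $\Delta$ acts as $\Delta_B$ on functions of $b$, and that
\begin{equation}\label{2.3}
\det g=\frac{\det g_B}{\det Y},\qquad
\sigma=\sigma_B+\Delta_B\log\det Y.
\end{equation}

Now introduce real coordinates $\xi=(p,q)\in\R^k\times\R^k$ in the fibres by $u=p-\tau q$. Then $\zeta=dp-\tau\,dq$. Write $\zeta=\beta-iY\,dq$ with $\beta=dp-(\Re\tau)\,dq$. The symmetry of $\tau$ gives
\[
\sum_{j,l}(Y^{-1})_{jl}\,\zeta_j\wedge\bar\zeta_l
=2i\sum_j\beta_j\wedge dq_j=2i\sum_j dp_j\wedge dq_j .
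\]
Therefore
\begin{equation}\label{2.4}
\omega=\omega_B+\Omega,\qquad \Omega=\frac1\pi\sum_j dq_j\wedge dp_j .
\end{equation}
As a symplectic manifold, $M$ is a product. The period map enters only through the complex structure.

Suppose that $g_B$ is complete. By \eqref{2.2}, a path of finite length in $M$ projects into a compact subset of $B$. Over this subset the form $\zeta^TY^{-1}\bar\zeta$ dominates a positive multiple of $|dp|^2+|dq|^2$. So the path stays in a compact subset of $M$. We have proved the following statement.

\begin{lemma}\label{L2}
For every period map, the potential \eqref{2.1} defines a K\"ahler metric on $M$ satisfying \eqref{2.2}--\eqref{2.4}. It is complete if $g_B$ is complete.
\end{lemma}

\section{Coherent transform and Bergman density}

Fix a real number $m>0$ and a smooth positive function $w$ on $B$, regarded as a metric on the trivial bundle $E$. Let $\mathcal A$ be the space of holomorphic functions on $B$ that are square integrable for
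\[
d\nu=w\,e^{-m\varphi}\det g_B\,dV.
\]
If $\mathcal K^B_m$ is its reproducing kernel, the density is $T^B_m(b)=\mathcal K^B_m(b,b)\,w\,e^{-m\varphi}$.

On $M$ we define the space $\mathcal H$, the kernel $\mathcal K_m$ and the density $T_m$ in the same way, from the potential $\Phi$ and the weight
\begin{equation}\label{3.1}
W=w\,(\det Y)^{1/2}.
\end{equation}
Half-form quantization of $B$ corresponds to $w=(\det g_B)^{-1/2}$. In that case \eqref{2.3} gives $W=(\det g)^{-1/2}$, which is half-form quantization of $M$. For any $w$ the norm in $\mathcal H$ is
\begin{equation}\label{3.2}
\|F\|^2=\int_B\bigg(\frac{1}{\pi^k(\det Y)^{1/2}}
\int_{\R^{2k}}|F(b,s+iy)|^2e^{-2m\,y^TY^{-1}y}\,ds\,dy\bigg)d\nu(b).
\end{equation}

To a point $x=(b,u)$ we attach the Gaussian coherent state
\[
c_x(\eta)=\Big(\frac m{2\pi}\Big)^{k/4}
\exp\Big\{i\eta^Tu+\frac{i}{4m}\eta^T\tau(b)\eta\Big\},\qquad\eta\in\R^k.
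\]
The map $x\mapsto c_x\in L^2(\R^k)$ is holomorphic. We identify the Hilbert tensor product $\mathcal A\otimes L^2(\R^k)$ with the space of holomorphic maps $f\colon B\to L^2(\R^k)$ such that $\int\|f(b)\|^2d\nu<\infty$. The \emph{coherent transform} of $f$ is the holomorphic function
\begin{equation}\label{3.3}
(Uf)(b,u)=\int_{\R^k}f(b,\eta)\,c_{(b,u)}(\eta)\,d\eta .
\end{equation}

Let us compute the norm of $F=Uf$. Plancherel's theorem gives
\begin{equation}\label{3.4}
\int|F(b,s+iy)|^2ds=(2\pi m)^{k/2}\int|f(b,\eta)|^2
e^{-2\eta^Ty-\eta^TY\eta/2m}\,d\eta .
\end{equation}
The integral in $y$ is Gaussian:
\[
\int e^{-2\eta^Ty-2m\,y^TY^{-1}y}\,dy
=\Big(\frac{\pi}{2m}\Big)^{k/2}(\det Y)^{1/2}e^{\eta^TY\eta/2m}.
\]
When these two formulas are inserted in \eqref{3.2}, the constants and all factors containing $Y$ cancel. We obtain
\begin{equation}\label{3.5}
\|F\|^2=\int_B\int_{\R^k}|f(b,\eta)|^2\,d\eta\,d\nu(b).
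\end{equation}
Thus $U$ is an isometry into $\mathcal H$.

Next we show that $U$ is onto. Let $F\in\mathcal H$. The density of the measure in \eqref{3.2} is positive, continuous and independent of $s$. Apply the mean value inequality to $|F|^2$ on polydiscs of a fixed small radius centred at $(b,s+iy)$, and integrate in $s$. This shows that $\int|F(b,s+iy)|^2ds$ is locally bounded in $(b,y)$. Hence
\[
G(b,u)=F(b,u+\,\cdot\,)\in L^2(\R^k)
\]
is a locally bounded function on $M$. Its pairings with compactly supported functions are holomorphic, so $G$ itself is holomorphic.

We normalize the Fourier transform by $G(s)=\int\widehat G(\eta)e^{i\eta^Ts}d\eta$. For real $u$ we have
\[
\widehat G(b,u)(\eta)=\widehat G(b,0)(\eta)\,e^{i\eta^Tu}.
\]
After restriction to a ball $|\eta|\le R$, both sides are entire $L^2$-valued functions of $u$. The identity therefore holds for all $u\in\C^k$. Put $f(b,\cdot)=\widehat G(b,0)/c_{(b,0)}$, so that $\widehat G(b,u)=f(b,\cdot)\,c_{(b,u)}$. Then \eqref{3.4} holds for $F$ and $f$, and \eqref{3.5} follows by Tonelli's theorem. The truncations of $f$ to $|\eta|\le R$ are holomorphic in $b$. By \eqref{3.5} they lie in $\mathcal A\otimes L^2(\R^k)$ and converge in this space as $R\to\infty$. Convergence in this space implies convergence at each $b$, so the limit is $f$. Fourier inversion now gives $F=Uf$.

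\begin{lemma}\label{L3}
The transform \eqref{3.3} is a unitary map of $\mathcal A\otimes L^2(\R^k)$ onto $\mathcal H$.
\end{lemma}

Under $U$, evaluation at $x=(b,u)$ becomes the tensor product of evaluation at $b$ and integration against $c_x$. Consequently
\[
\mathcal K_m(x,x')=\mathcal K^B_m(b,b')\int c_x\,\overline{c_{x'}}\,d\eta .
\]
Put $Z=\big(\tau(b)-\overline{\tau(b')}\big)/2i$. This is a symmetric matrix with positive definite real part, and the Gaussian integral gives
\begin{equation}\label{3.6}
\mathcal K_m(x,x')=m^k\,\mathcal K^B_m(b,b')\,(\det Z)^{-1/2}
\exp\Big\{-\frac m2(u-\bar u')^TZ^{-1}(u-\bar u')\Big\}.
\end{equation}
On the diagonal $Z=Y$ and the exponential equals $e^{m\Psi}$. Multiplying by $We^{-m\Phi}$, we arrive at the basic identity.

\begin{theorem}\label{T3}
Let the weights on $B$ and $M$ be related by \eqref{3.1}. Then for every period map and every $m>0$,
\[
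T_m(b,u)=m^k\,T^B_m(b).
\]
In particular, the half-form density of $M$ does not depend on the period map.
\end{theorem}

From now on the base is the unit disc $\D$, with
\begin{equation}\label{3.7}
\varphi=-2\log(1-|b|^2),\qquad g_B=\frac2{(1-|b|^2)^2},\qquad\sigma_B=-1,\qquad n=k+1.
\end{equation}
For half-forms $d\nu=\sqrt2\,(1-|b|^2)^{2m-1}dV$. The kernel of this standard weighted space is $\mathcal K^B_m=\sqrt2\,m\,(1-b\bar b')^{-2m-1}$, and so $T^B_m=m$.

Let $N_m(x,x')$ be the pointwise norm of the kernel \eqref{3.6}, that is, its modulus multiplied by $(We^{-m\Phi})^{1/2}$ at $x$ and at $x'$. Then
\begin{equation}\label{3.8}
N_m=m^nA\,e^{-m(D_0+D_1)},
\end{equation}
where $A(x,x')>0$ does not depend on $m$ and
\[
D_0=\log\frac{|1-b\bar b'|^2}{(1-|b|^2)(1-|b'|^2)},\qquad
D_1=\frac{\Psi(x)+\Psi(x')+\Re\,(u-\bar u')^TZ^{-1}(u-\bar u')}2 .
\]
The function $D_0$ vanishes for $b=b'$ and increases strictly with the hyperbolic distance. The Cauchy--Schwarz inequality for $c_x$ and $c_{x'}$ shows that $e^{-mD_1}$ stays bounded as $m\to\infty$, so $D_1\ge0$. For $b=b'$ a direct substitution gives
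\begin{equation}\label{3.9}
D_1=\tfrac12(u-u')^TY^{-1}\overline{(u-u')}.
\end{equation}

\begin{theorem}\label{T3b}
Over the disc \eqref{3.7}, every period map defines a complete K\"ahler metric on $\D\times\C^{n-1}$ whose half-form density is $T_m\equiv m^n$ for all $m>0$. The norm of the reproducing kernel is given by \eqref{3.8}, with $D_0,D_1\ge0$.
\end{theorem}

\section{Families of tori and Poincar\'e series}

We pass to compact quotients. Suppose that we are given:
\begin{itemize}
\item[(a)] a compact Riemann surface $C=\D/\Gamma$, where $\Gamma$ acts freely;
\item[(b)] a homomorphism $\varrho\colon\Gamma\to Sp(2k,\R)$ and a period map on $\D$ such that
\[
\tau(\gamma b)=(P\tau(b)+Q)(R\tau(b)+S)^{-1},\qquad
\varrho(\gamma)=\begin{pmatrix}P&Q\\R&S\end{pmatrix};
\]
\item[(c)] a $\varrho(\Gamma)$-invariant lattice $\Lambda\subset\R^{2k}$ on which $\Omega$ takes even integer values.
\end{itemize}
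Here $\Omega$ is viewed as the bilinear form $\Omega(\xi,\xi')=(q^Tp'-p^Tq')/\pi$.

The group $\Pi=\Lambda\rtimes\Gamma$ acts on $M$ by
\[
(b,\xi)\mapsto(\gamma b,\ \varrho(\gamma)\xi+\lambda).
\]
The action is free, properly discontinuous and cocompact, and it preserves the form \eqref{2.4}. It is also holomorphic. Indeed, a translation by $\lambda=(p_0,q_0)$ sends $u$ to $u+p_0-\tau(b)q_0$, and by (b) an element $\gamma$ sends $u$ to
\begin{equation}\label{4.1}
\big(P-\tau(\gamma b)R\big)u .
\end{equation}
Thus $X=M/\Pi$ is a compact K\"ahler manifold fibred over $C$ in complex tori.

To quantize $X$, give the trivial Hermitian line bundle on $M$ the connection $d-\pi i\,\Omega(\xi,d\xi)$, whose Chern form is $\Omega$. Let $\Gamma$ act trivially on the fibre coordinate $t$, and let $\lambda\in\Lambda$ act by
\[
(b,\xi,t)\mapsto\big(b,\ \xi+\lambda,\ e^{\pi i\Omega(\lambda,\xi)}t\big).
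\]
These maps preserve the connection, and by (c) they form an action of $\Pi$. The quotient is a line bundle on $X$ with curvature of type $(1,1)$, hence a holomorphic one. Let $L$ be its product with the pull-back of $K_C$, whose Chern form is $\omega_B$. The Chern form of $L$ is $\omega$. By Kodaira's theorem $X$ is projective.

We use the following result of Ma and Marinescu \cite{MM2}; see also \cite{LZ}. Let $X$ be a compact K\"ahler manifold, $L$ a line bundle with Chern form $\omega$, and $E$ a Hermitian holomorphic line bundle. Let $M\to X$ be the universal covering, with group $\Pi$. Then there are $c_1,c_2>0$ such that, for all large integers $m$, the Bergman kernels of $L^m\otimes E$ on $M$ and on $X$ satisfy
\begin{equation}\label{4.2}
N_m(x,x')\le c_1m^ne^{-c_2\sqrt m\,\operatorname{dist}(x,x')},\qquad
\mathcal K^X_m(x,x')=\sum_{\alpha\in\Pi}\mathcal K_m(\alpha x,x').
\end{equation}
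In the sum, the fibres over $\alpha x$ and $x$ are identified by the action of $\Pi$.

Take for $E$ a square root of $K_X$, assuming that one exists. On the simply connected manifold $M$ a Hermitian holomorphic line bundle is determined by its curvature. The lifts of $L$ and $E$ are therefore the bundles of Theorem \ref{T3b}, and the term $\alpha=1$ in \eqref{4.2} contributes exactly $m^n$ to the density of $X$.

For the other terms we have
\[
\varepsilon=\inf\{(D_0+D_1)(\alpha x,x):\ x\in M,\ \alpha\ne1\}>0.
\]
Indeed, if $\alpha\notin\Lambda$, then $\alpha$ moves $b$ by at least the length of the shortest closed geodesic of $C$, which bounds $D_0$ from below. If $\alpha\in\Lambda$, then \eqref{3.9} is half the squared length of a nonzero period of the fibre over $b$. This is bounded from below because $C$ is compact.

The number of points of an orbit in a ball of $M$ grows at most exponentially with the radius, uniformly in the orbit and the centre. By the first formula in \eqref{4.2} we can therefore fix $m_1$ so large that $\sum_\alpha N_{m_1}(\alpha x,x)$ is bounded on $M$. For $m\ge m_1$, formula \eqref{3.8} yields
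\begin{equation}\label{4.3}
\sum_{\alpha\ne1}N_m(\alpha x,x)\le\Big(\frac m{m_1}\Big)^n
e^{-\varepsilon(m-m_1)}\sum_{\alpha\ne1}N_{m_1}(\alpha x,x)
=O(m^ne^{-\varepsilon m}).
\end{equation}

\begin{theorem}\label{T4}
Let $X$ be constructed from the data \textup{(a)--(c)}, and let $E^2=K_X$. Then the half-form density satisfies
\[
T_m=m^n+O(m^ne^{-\varepsilon m})
\]
uniformly on $X$. In particular, all the coefficients $a_j$ in \eqref{1.1} vanish.
\end{theorem}

The half-form bundle can be exchanged for a change of measure. By \eqref{2.3} the scalar curvature $\sigma$ of $X$ is a function on $C$. Let $\sigma_0$ be its mean value with respect to $\omega_B$, and let $W>0$ be a smooth solution on $C$ of
\begin{equation}\label{4.4}
\Delta_B\log W=\tfrac12(\sigma-\sigma_0).
\end{equation}
Lift $W$ to $\D$ and define $w$ by \eqref{3.1}. Since $\Delta_B\log\det Y=\sigma+1$ and $\Delta_B\varphi=1$, the function $\log w+\frac12(1+\sigma_0)\varphi$ is harmonic. Hence
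\[
w\,e^{-m\varphi}=|\chi|^2\,g_B^{-1/2}\,e^{-(m+\sigma_0/2)\varphi}
\]
with $\chi$ holomorphic and free of zeros. Multiplication by $\chi$ identifies $\mathcal A$ with the half-form space of the disc at level $m+\sigma_0/2$.

For large $m$, Theorem \ref{T3} now gives the density $m^k(m+\sigma_0/2)$ on $M$. Formula \eqref{3.8} holds with this factor in place of $m^n$ and with another function $A$. Estimate \eqref{4.3} is unaffected, so the density on $X$ differs from the one on $M$ by $O(m^ne^{-\varepsilon m})$.

Consider finally the unit circle bundle of $L^*$ with the measure $W\,(\omega^n/n!)\,d\theta/2\pi$. At a point of the disc bundle with squared length $t<1$, the diagonal value of its Szeg\H{o} kernel is $W^{-1}\sum_{m\ge0}T_mt^m$. By what was just proved, this sum is a rational function of $t$ plus a function holomorphic for $|t|<e^\varepsilon$.

\begin{theorem}\label{T4b}
Let $X$ be constructed from the data \textup{(a)--(c)}, and let $E$ be the trivial bundle with the metric $W$ from \eqref{4.4}. Then
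\[
T_m=m^n+\frac{\sigma_0}2\,m^{n-1}+O(m^ne^{-\varepsilon m})
\]
uniformly on $X$. The corresponding Szeg\H{o} kernel has no logarithmic term.
\end{theorem}

\section{Examples: maps of the disc and a quaternion algebra}

Let $\HH$ be the upper half-plane. For a holomorphic map $f\colon\D\to\HH$ we write
\[
\|df\|=\frac{(1-|b|^2)\,|f'(b)|}{2\Im f(b)}
\]
for the norm of its differential in the hyperbolic metrics. Since
$\partial_b\bar\partial_b\log\Im f=-|f'|^2/(2\Im f)^2$, formula \eqref{3.7} gives
\begin{equation}\label{5.1}
\Delta_B\log\Im f=-\tfrac12\|df\|^2 .
\end{equation}

\begin{example}
Take $k=1$ and $\tau=f$, with $f$ nonconstant and otherwise arbitrary. The potential
\[
\Phi=-2\log(1-|b|^2)+\frac{2(\Im u)^2}{\Im f(b)}
\]
defines a complete metric on $\D\times\C$. Its half-form density is $m^2$, and its scalar curvature is $\sigma=-1-\frac12\|df\|^2$.

These metrics are essentially different. The Ricci form is $2\pi\sigma\omega_B$, and its kernel is tangent to the fibres. A holomorphic isometry between the metrics given by $f_1$ and $f_2$ thus induces an automorphism $\gamma$ of $\D$. Comparing scalar curvatures, we see that $f_1$ and $f_2\circ\gamma$ pull back the hyperbolic metric to the same form. So they differ by an automorphism of $\HH$. The map $f$ is therefore determined by the K\"ahler manifold up to automorphisms of its source and target.
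\end{example}

\begin{example}
For compact examples we start from the classical family of abelian surfaces over a quaternionic curve \cite{KS} and make a ramified change of base. Put
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
H=\begin{pmatrix}\sqrt3&0\\0&-\sqrt3\end{pmatrix},\qquad
\mathcal O=\Z I+\Z J+\Z H+\Z JH .
\]
Then $\mathcal O$ is a subring and a lattice in the algebra of real $2\times2$ matrices. In the indicated basis the determinant is $x_0^2+x_1^2-3x_2^2-3x_3^2$, which has no nontrivial rational zeros. So $\mathcal O$ is an order in a division algebra, and $\mathcal O\cap SL_2(\R)$ is a cocompact discrete group \cite[Ch.~5]{Ka}. Let $\Gamma_0$ be a torsion-free subgroup of finite index, and put $C_0=\HH/\Gamma_0$.

Let $C\to C_0$ be a double covering branched over a nonempty set with an even number of points. Uniformize $C=\D/\Gamma$. The covering lifts to a nonconstant holomorphic map $f\colon\D\to\HH$, equivariant for a homomorphism $\varrho_0\colon\Gamma\to\Gamma_0$. The derivative $f'$ vanishes over the ramification points.

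Take $k=2$ and $\tau=\diag(f,f)$. Write $\xi$ as the matrix with rows $(p_1,p_2)$ and $(q_1,q_2)$, and let $\varrho(\gamma)$ be left multiplication by $\varrho_0(\gamma)$. Then (b) holds, and the lattice $\Lambda=\sqrt\pi\,\mathcal O$ is invariant. With $\xi^\#=(\tr\xi)I-\xi$ we have $\xi^TJ=J\xi^\#$, and hence
\[
\Omega(\sqrt\pi\,\xi,\sqrt\pi\,\xi')=\tr(\xi^TJ\xi')=\tr(J\xi^\#\xi').
\]
The ring $\mathcal O$ is stable under $\#$, and all its elements have even trace. This proves (c).

For $k>2$ take $\tau=\diag(f,f,i,\dots,i)$. Let $\Gamma$ act trivially on each additional plane $(p_j,q_j)$, and use the lattice $\sqrt{2\pi}\,\Z^2$ there. Conditions (b) and (c) remain valid.

It remains to find a half-form bundle. The form $du_1\wedge\dots\wedge du_k$ along the fibres is invariant under $\Lambda$. By \eqref{4.1}, an element of $\Gamma$ multiplies $u_1$ and $u_2$ by one and the same scalar cocycle and fixes the other $u_j$. So $K_X$ is the pull-back of $K_C\otimes\mathcal N^2$ for a line bundle $\mathcal N$ on $C$. Since $K_C$ has a square root, so does $K_X$.

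Finally, \eqref{2.3} and \eqref{5.1} give
\[
\sigma=-1-\|df\|^2 .
\]
This equals $-1$ over the ramification points and is smaller everywhere else.
\end{example}

Together with Theorems \ref{T4} and \ref{T4b}, the last example gives our main result.

\begin{theorem}\label{T5}
For every $n\ge3$ there exist a projective manifold $X$ of dimension $n$, a positive Hermitian line bundle $L$ on $X$, and a square root of $K_X$ with the following properties.

\textup{(a)} The K\"ahler metric defined by $L$ has nonconstant scalar curvature. In particular, it is not locally homogeneous.

\textup{(b)} The half-form density equals $m^n\big(1+O(e^{-\varepsilon m})\big)$ for some $\varepsilon>0$, uniformly on $X$. All its coefficients $a_j$, $j\ge1$, are zero.

\textup{(c)} For a suitable smooth metric $W$ on the trivial bundle $E$, all coefficients of the density of $L^m\otimes E$ are constant. The Szeg\H{o} kernel associated with the volume form $W\omega^n/n!$ has no logarithmic term.
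\end{theorem}

\begin{remark}\label{R5}
Uncorrected quantization corresponds to $W=1$, that is, to $w=(\det Y)^{-1/2}$ in Theorem \ref{T3}. The period map then survives as a weight on the base. Accordingly the first coefficient is $a_1=\sigma/2$ \cite{MM1}, which is not constant on the manifolds of Theorem \ref{T5}. They are thus not counterexamples to the homogeneity of regular quantizations in the sense of \cite{CGR}. They do show that a derivation of local homogeneity from the constancy of the $a_j$ must use the particular choice of the Liouville measure without half-forms.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALZ} C.~Arezzo, A.~Loi, and F.~Zuddas, \emph{On homothetic balanced metrics}, Ann. Global Anal. Geom. \textbf{41} (2012); arXiv:1105.5315.

\bibitem{ADW} S.~Axelrod, S.~Della Pietra, and E.~Witten, \emph{Geometric quantization of Chern--Simons gauge theory}, J. Differential Geom. \textbf{33} (1991), 787--902.

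\bibitem{Ba} V.~Bargmann, \emph{On a Hilbert space of analytic functions and an associated integral transform}, Comm. Pure Appl. Math. \textbf{14} (1961), 187--214.

\bibitem{Ber} S.~Berceanu, \emph{Balanced metric and Berezin quantization on the Siegel--Jacobi ball}, SIGMA \textbf{12} (2016), 064.

\bibitem{Be} F.~A.~Berezin, \emph{Quantization}, Math. USSR-Izv. \textbf{8} (1974), 1109--1165.

\bibitem{CGR} M.~Cahen, S.~Gutt, and J.~Rawnsley, \emph{Quantization of K\"ahler manifolds I}, J. Geom. Phys. \textbf{7} (1990), 45--62.

\bibitem{CL} F.~Cannas Aghedu and A.~Loi, \emph{The Simanca metric admits a regular quantization}, Ann. Global Anal. Geom. \textbf{56} (2019); arXiv:1809.04431.

\bibitem{Ca} D.~Catlin, \emph{The Bergman kernel and a theorem of Tian}, in: Analysis and Geometry in Several Complex Variables, Birkh\"auser, 1999, 1--23.

\bibitem{Ch} L.~Charles, \emph{Semi-classical properties of geometric quantization with metaplectic correction}, Comm. Math. Phys. \textbf{270} (2007), 445--480.

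\bibitem{EXX} P.~Ebenfelt, M.~Xiao, and H.~Xu, \emph{Bergman kernels over polarized K\"ahler manifolds, Bergman logarithmic flatness, and a question of Lu--Tian}, arXiv:2510.22169.

\bibitem{GSVY} B.~Greene, A.~Shapere, C.~Vafa, and S.-T.~Yau, \emph{Stringy cosmic strings and noncompact Calabi--Yau manifolds}, Nuclear Phys. B \textbf{337} (1990), 1--36.

\bibitem{Ka} S.~Katok, \emph{Fuchsian Groups}, University of Chicago Press, 1992.

\bibitem{KW} W.~Kirwin and S.~Wu, \emph{Geometric quantization, parallel transport and the Fourier transform}, Comm. Math. Phys. \textbf{266} (2006), 577--594.

\bibitem{KS} M.~Kuga and G.~Shimura, \emph{On the zeta function of a fibre variety whose fibres are abelian varieties}, Ann. of Math. \textbf{82} (1965), 478--539.

\bibitem{LT} Z.~Lu and G.~Tian, \emph{The log term of the Szeg\H{o} kernel}, Duke Math. J. \textbf{125} (2004), 351--387.

\bibitem{LZ} Z.~Lu and S.~Zelditch, \emph{Szeg\H{o} kernels and Poincar\'e series}, J. Anal. Math. \textbf{130} (2016), 167--184.

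\bibitem{MM1} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse Inequalities and Bergman Kernels}, Birkh\"auser, 2007.

\bibitem{MM2} X.~Ma and G.~Marinescu, \emph{Exponential estimate for the asymptotics of Bergman kernels}, Math. Ann. \textbf{362} (2015), 1327--1347.

\bibitem{Ze} S.~Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}
\end{document}
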